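\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Optimal $L^p$ Bound for the Yamabe Problem]{The Optimal $L^p$ Bound for the Yamabe Problem in High Dimensions}
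\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemannian $n$-manifold, the positive solutions of the Yamabe equation are bounded in $L^{\frac{n+2}{n-2}}$. Gong and Li showed that for $n\ge25$ they can be unbounded in $L^{\frac{2n}{n-2}}$, and asked for the exponent $p^*(n)$ at which \emph{a priori} $L^p$ bounds break down. We prove that
\[
p^*(n)=\frac{n+2}{n-2}\qquad\text{for every } n\ge47 .
\]
In these dimensions we also show that an $L^1$ limit of solutions for a fixed smooth metric need not be a distributional solution. For $25\le n\le46$ we prove that $p^*(n)<\frac{2n}{n-2}$. The solutions concentrate on finer and finer lattices in a torus, and are obtained by an equivariant Lyapunov--Schmidt reduction.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge3$ with positive Yamabe constant. Up to scaling, the metrics $u^{\frac4{n-2}}g$ of constant scalar curvature correspond to the positive solutions of the \textit{Yamabe equation}
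\begin{equation}\label{Yamabe}
L_gu=u^\sigma,\qquad L_g=-\Delta_g+c_nR_g,\qquad c_n=\frac{n-2}{4(n-1)},\qquad \sigma=\frac{n+2}{n-2}.
\end{equation}
We write $\M_g$ for the set of these solutions. It is nonempty by the work of Trudinger \cite{Trudinger}, Aubin \cite{Aubin} and Schoen \cite{Schoen}.

Schoen conjectured that $\M_g$ is compact unless $(M,g)$ is conformally a round sphere. Khuri, Marques and Schoen \cite{KMS} deduced this from the positive mass theorem for $n\le24$, after results in lower dimensions in \cite{Druet,LZ,LiZhu,M}. On the other hand, $\M_g$ can be unbounded in $L^\infty$. This was shown by Brendle \cite{Brendle} for $n\ge52$ and by Brendle and Marques \cite{BM} for $25\le n\le51$; examples of finite regularity had been given in \cite{BertiMalchiodi}.

It is then natural to ask which \emph{a priori} estimates survive when $n\ge25$. One of them is elementary. Integrating \eqref{Yamabe} gives $\int_Mu^\sigma=c_n\int_MR_gu$, so by H\"older's inequality
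\begin{equation}\label{trivial}
\int_Mu^\sigma\le C(M,g)\qquad\text{for all }u\in\M_g .
\end{equation}
In the opposite direction, Gong and Li proved that the volume is not controlled.

\begin{theorem}[Theorem 1.1 in \cite{GL}]\label{GLthm}
For $n\ge25$ there is a smooth metric $g$ on $\Sp^n$ such that $\M_g$ is unbounded in $L^{\frac{2n}{n-2}}$.
\end{theorem}

For $n\ge25$, let $p^*(n)$ be the supremum of the exponents $p$ such that $\M_g$ is bounded in $L^p(M)$ for every $(M,g)$ of dimension $n$ as above. Thus
\begin{equation}\label{interval}
\frac{n+2}{n-2}\le p^*(n)\le\frac{2n}{n-2}.
\end{equation}

\begin{problem}[Problem 1 in \cite{GL}]\label{prob}
Determine $p^*(n)$.
\end{problem}

To our knowledge, neither inequality in \eqref{interval} has been improved in any dimension. Our main result solves Problem \ref{prob} for all $n\ge47$.

\begin{theorem}\label{main}
Let $n\ge47$ and $M=\Sp^{12}\times\T^{n-12}$. There exist a smooth metric $g$ on $M$ with positive Yamabe constant and a sequence $u_j\in\M_g$ such that $\max u_j\to\infty$ and, for every $p\ge\sigma$,
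\begin{equation}\label{growth}
C_p^{-1}(\max u_j)^{p-\sigma}\le\int_Mu_j^p\le C_p(\max u_j)^{p-\sigma}
\end{equation}
with $C_p$ independent of $j$. In particular,
\[
p^*(n)=\frac{n+2}{n-2}.
\]
\end{theorem}

By \eqref{trivial}, the growth in \eqref{growth} is the fastest possible. Moreover, the functions $u_j^\sigma$ are not even equi-integrable, and the equation is lost in the limit.

\begin{cor}\label{limit}
In Theorem \ref{main} one can arrange that $u_j\to u$ in $L^1(M)$, where
\[
L_gu=u^\sigma+\nu
\]
in the sense of distributions, and $\nu$ is a positive multiple of the volume measure of a torus $\{o\}\times\T^{n-12}$.
\end{cor}

We do not determine $p^*(n)$ for $25\le n\le46$, and we do not claim that the dimension $47$ is optimal. In this range we prove the following bound, which shows that the second inequality in \eqref{interval} is always strict.

\begin{theorem}\label{second}
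If $25\le n\le46$, then
\[
p^*(n)\le\frac{2n}{n-2}-\frac{2(n-22)(n-24)}{(n-2)^2}.
\]
\end{theorem}

Our starting point is the equivariant construction of Afeltra, Ho and Pinamonti \cite{AHP} for the CR Yamabe equation. They place a sequence of invariant perturbations along the fixed set of a finite group, and carry out the Lyapunov--Schmidt reduction among invariant functions. We do the same, but let the group grow with the solution. Our metric on $\Sp^\ell\times\T^k$ is a product, so it is invariant under translation by $s\Z^k$ for all $s$ at once. A solution with $s^{-k}$ bubbles is then a solution with one bubble on a collapsed quotient.

The examples of Theorem \ref{GLthm} have $N$ bubbles of scale $\lambda=e^{-N}$, each held in place by its own perturbation of the metric. To improve \eqref{interval} one needs $N$ to be a negative power of $\lambda$, and separate perturbations packed so densely would not add up to a smooth metric. Here one perturbation holds a whole lattice of bubbles, and we reach $N\approx\lambda^{-\frac{n-2}2}$, the largest number allowed by \eqref{trivial}. The price is that the perturbation depends on only $\ell$ variables. The reduced energy has a critical point only if $\ell$ is large enough, while the bubbles are far enough apart only if $k$ is large enough. The dimension $47$ comes from these two requirements.

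Several other ingredients come from earlier work. Perturbations given by a polynomial times a Weyl tensor, their reduced energy, and their superposition into one smooth metric are due to Brendle and Marques \cite{Brendle,BM}. Symmetric configurations of many bubbles, treated in weighted supremum norms, appear in Wei and Yan \cite{WY} and in \cite{GL}. Li, Wei and Xu \cite{LWX} constructed bubbles on $k$-dimensional lattices for the prescribed scalar curvature equation on $\R^n$, where $k<\frac{n-2}2$ is necessary. Theorem \ref{main} lies in the opposite range $k>\frac{n-2}2$.

\medskip
\textbf{Organization of the paper:}
Section \ref{prelim} introduces the bubbles and the metrics, and estimates the Green function on the quotients. In Section \ref{energy} we find a nondegenerate critical point of the reduced energy. Section \ref{noncompact} contains the reduction and the proofs of the results above. The Appendix contains two numerical verifications.

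\section{Preliminaries}\label{prelim}

We write $n=\ell+k$, where $\ell\ge4$ is even and $k\ge1$, and we assume $n\ge6$, so that $1<\sigma\le2$. We put
\[
q=\frac{n-2}2,\qquad\text{so that}\qquad q\sigma=q+2=n-q .
\]
Points of $\R^n$ are written $y=(y',y'')\in\R^\ell\times\R^k$, and $\R^\ell$ is identified with $\R^\ell\times\{0\}$. For $z=(\xi,\e)\in\R^n\times(0,\infty)$, the bubble
\[
U_z(y)=\left(\frac{\sqrt{n(n-2)}\,\e}{\e^2+|y-\xi|^2}\right)^q
\]
solves $-\Delta U_z=U_z^\sigma$. It is nondegenerate in the following sense.

\begin{theorem}[\cite{BE}]\label{nondeg}
Every $v\in D^{1,2}(\R^n)$ with $-\Delta v=\sigma U_z^{\sigma-1}v$ is a linear combination of $\de_\e U_z,\de_{\xi_1}U_z,\dots,\de_{\xi_n}U_z$.
\end{theorem}

From now on $\xi\in\R^\ell$, and $\de_\alpha$, for $0\le\alpha\le\ell$, denotes differentiation in the parameters $\e,\xi_1,\dots,\xi_\ell$. If the function $v$ in Theorem \ref{nondeg} is even in $y''$, then it is a combination of the $\de_\alpha U_z$.

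Let $J$ be the standard complex structure of $\R^\ell$, and set
\[
H_0(x)=Jx\otimes Jx-\frac{|x|^2I-x\otimes x}{\ell-1},\qquad b=\frac{\ell-2}{\ell-1}.
\]

\begin{lemma}\label{Berger}
Let $f$ be smooth, $\rho=|x|$, $h=f(\rho^2)H_0$ and $t(\rho)=\rho^2f(\rho^2)$. Then
\[
\tr h=0,\qquad h(x)x=0,\qquad\dive h=0,\qquad|h|^2=bt^2 .
\]
Where $|t|\le1$, the scalar curvature of the metric $\exp(h)$ on $\R^\ell$ is
\[
R=-\frac b4\left(\frac{2\ell t^2}{\rho^2}+(t')^2\right)+O\left(\frac{|t|^3}{\rho^2}\right).
\]
\end{lemma}

\begin{proof}
The eigenvalues of $h$ are $0$ on $x$, $bt$ on $Jx$, and $-t/(\ell-1)$ on the orthogonal complement of these two vectors. Also $\dive(Jx\otimes Jx)=-x$ and $\dive(|x|^2I-x\otimes x)=-(\ell-1)x$. The four identities follow.

We have $\exp(h)=d\rho^2+\rho^2g_\rho$, where $g_\rho$ is obtained from the round metric of $\Sp^{\ell-1}$ by multiplying it by $e^t$ along the Hopf fibres, and then by $e^{-t/(\ell-1)}$ in all directions. This Berger metric has the round volume form and scalar curvature $(\ell-2)e^{t/(\ell-1)}(\ell-e^t)$. Since the volume form of $g_\rho$ does not depend on $\rho$,
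\[
R=\frac{R_{g_\rho}-(\ell-1)(\ell-2)}{\rho^2}-\frac14|\de_\rho g_\rho|_{g_\rho}^2 .
\]
The numerator is $-\frac12b\ell t^2+O(|t|^3)$, and $|\de_\rho g_\rho|_{g_\rho}^2=b(t')^2$.
\end{proof}

Fix a metric $\bar g_0$ on $\Sp^\ell$ whose scalar curvature is nonnegative and not identically zero, and which contains an isometric copy of the Euclidean unit ball $B_1$. A smooth closed convex hypersurface with a flat face gives such a metric. For $s>0$ with $1/s\in\mathbb N$, let
\[
M_s=\Sp^\ell\times(\R^k/s\Z^k),\qquad M=M_1=\Sp^\ell\times\T^k,
\]
with points $x=(x',x'')$. A smooth metric $\bar g$ on $\Sp^\ell$ determines the metric $g=\bar g+|dx''|^2$ on every $M_s$, and $M\to M_s$ is a Riemannian covering of degree $s^{-k}$. We measure distances with $\bar g_0+|dx''|^2$.

\begin{lemma}\label{Green}
There exist $\kappa,C>0$ such that, if $\|\bar g-\bar g_0\|_{C^2}\le\kappa$, then $L_g$ is positive definite on every $M_s$, and its Green function satisfies
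\[
0<G_s(x,w)\le C\max\{\dist(x,w)^{2-n},\,s^{-k}\dist(x,w)^{2-\ell}\}.
\]
\end{lemma}

\begin{proof}
For $\bar g=\bar g_0$ the operator $L_g$ is coercive on $H^1(M)$. Hence, for small $\kappa$, the operators $L_g$ on $M$ are uniformly coercive and uniformly elliptic, with uniformly bounded coefficients. The Sobolev inequality and Moser's local boundedness estimate, applied once in each variable, give the standard bound $0<G_1\le C\dist^{2-n}$.

Positivity passes to $M_s$ by lifting, and $G_s$ is the sum of $G_1$ over the deck group. Therefore
\[
G_s(x,w)\le C\sum_{v\in s\Z^k}\big(\dist(x',w')+|x''-w''-v|\big)^{2-n}.
\]
A nearest lattice point contributes at most $C\dist(x,w)^{2-n}$. The others contribute at most
\[
Cs^{-k}\int_{\R^k}\big(s+\dist(x',w')+|v|\big)^{2-n}dv\le Cs^{-k}\big(s+\dist(x',w')\big)^{2-\ell},
\]
and $\dist(x,w)\le C(s+\dist(x',w'))$.
\end{proof}

\section{The reduced energy}\label{energy}

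Let $d\ge2$ be an integer with $2d<q$. For $a\in\R^d$ define
\[
H(y)=\sum_{i=1}^da_i|y'|^{2i-2}H_0(y'),\qquad
P(y)=\frac b2\sum_{i,j=1}^d(\ell+2ij)a_ia_j|y'|^{2(i+j-1)} .
\]
When working on $\R^n$ we extend $H$ by zeros to an $n\times n$ matrix. It is trace-free and divergence-free, and $H(y)y=0$. By Lemma \ref{Berger},
\begin{equation}\label{scalar}
R_{\exp(\eta H)}=-\eta^2P+O\big(\eta^3(1+|y|)^{6d-2}\big)
\end{equation}
wherever $\eta(1+|y|)^{2d}$ is small. Consider
\begin{equation}\label{F}
F(z)=\frac14\int_{\R^n}|H\nabla U_z|^2-\frac{c_n}2\int_{\R^n}PU_z^2,\qquad z\in\R^\ell\times(0,\infty).
\end{equation}
The integrals converge and $F$ is smooth, because $4d<n-2$. We shall express $F(0,\e)$ through the polynomial
\begin{equation}\label{poly}
\E_a(\tau)=\sum_{i,j=1}^d(\ell+2ij)\gamma_{i+j}a_ia_j\tau^{i+j},\qquad
\gamma_m=\Gamma\Big(\frac\ell2+m-1\Big)\Gamma(q-m).
\end{equation}

\begin{defn}
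Let $\ell$ be even, $4\le\ell<n$, $d\ge2$ and $4d<n-2$. The triple $(n,\ell,d)$ is \emph{admissible} if $\E_a'(\tau)<0$ for some $a\in\R^d$ and $\tau>0$.
\end{defn}

\begin{lemma}\label{admissible}
The triple $(n,12,4)$ is admissible for all $n\ge47$, and $(n,24,5)$ is admissible for all $n\ge25$.
\end{lemma}

\begin{proof}
The triples $(47,12,4)$ and $(25,24,5)$ are treated in Lemma \ref{numbers}. Now fix $\ell$, $d$ and $a$, let $\tilde n>n$, and let $\tilde q$ and $\widetilde\E_a$ correspond to $\tilde n$. Euler's Beta integral gives, term by term,
\[
\E_a(\tau)=\frac1{\Gamma(\tilde q-q)}\int_0^1t^{q-1}(1-t)^{\tilde q-q-1}\widetilde\E_a(\tau/t)\,dt .
\]
If $\widetilde\E_a$ is nondecreasing on $(0,\infty)$, then so is $\E_a$. Hence admissibility of $(n,\ell,d)$ implies that of $(\tilde n,\ell,d)$.
\end{proof}

\begin{lemma}\label{Fformula}
There is a constant $C_0=C_0(n,\ell)>0$ such that
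\[
F(0,\e)=-C_0\E_a(\e^2),\qquad\nabla_\xi F(0,\e)=0,\qquad\nabla_\xi^2F(0,1)=-\frac{4C_0}{\ell}K(a)I,
\]
where
\[
K(a)=\sum_{i,j=1}^d\big[(\ell+2ij)(i+j-1)-(\ell+2i+2j-2)\big](q-i-j)\gamma_{i+j}a_ia_j .
\]
\end{lemma}

\begin{proof}
The tensor $H$ is invariant under the unitary group of $\R^\ell$, so $F$ is radial in $\xi$. Thus $\nabla_\xi F(0,\e)=0$, and $\nabla^2_\xi F(0,1)$ is a multiple of the identity. We use the formula
\begin{equation}\label{moment}
\int_{\R^n}\frac{|y'|^{2t}\,dy}{(\e^2+|y|^2)^\beta}
=\pi^{\frac n2}\frac{\Gamma(\frac\ell2+t)\Gamma(\beta-t-\frac n2)}{\Gamma(\frac\ell2)\Gamma(\beta)}\,\e^{n+2t-2\beta},
\end{equation}
and we put $m=i+j$ and
\[
C_0=\frac{c_nb\,(n(n-2))^q\pi^{n/2}}{4\Gamma(\frac\ell2)\Gamma(n-2)} .
\]
Since $H(y)y=0$,
\begin{equation}\label{HU}
|H\nabla U_z|^2=(n(n-2))^q(n-2)^2\frac{\e^{n-2}|H\xi|^2}{(\e^2+|y-\xi|^2)^n}.
\end{equation}
This vanishes for $\xi=0$, and \eqref{moment} with $t=m-1$ and $\beta=n-2$ gives $F(0,\e)$.

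It remains to compute $\Delta_\xi F(0,1)$. We have $\Delta_\xi|H\xi|^2=2|H|^2=2b\sum a_ia_j|y'|^{2m}$. By \eqref{HU}, and \eqref{moment} with $t=m$ and $\beta=n$, the first term of \eqref{F} contributes
\[
4C_0\sum_{i,j}(\ell+2m-2)(q-m)\gamma_ma_ia_j .
\]
The second term contributes $-\frac{c_n}2\int(\Delta P)U_{(0,1)}^2$. Since
\[
\Delta|y'|^{2m-2}=4(m-1)\Big(\frac\ell2+m-2\Big)|y'|^{2m-4},
\]
this equals $-4C_0\sum_{i,j}(\ell+2ij)(m-1)(q-m)\gamma_ma_ia_j$. The sum of the two contributions is $-4C_0K(a)$.
\end{proof}

\begin{prop}\label{critical}
If $(n,\ell,d)$ is admissible, then there exists $a\in\R^d$ such that $z_0=(0,1)$ is a nondegenerate critical point of $F$.
\end{prop}

\begin{proof}
Put $Q(a)=\E_a'(1)$. By Lemma \ref{Fformula} we need
\[
Q(a)=0,\qquad K(a)\ne0,\qquad\E_a''(1)\ne0 .
\]
For $a(\tau)=(\tau^ia_i)_i$ we have $Q(a(\tau))=\tau\E_a'(\tau)$. So admissibility gives a vector $a$ with $Q(a)<0$.

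In the form $K$, the coefficient of $a_1^2$ is zero, and that of $a_1a_2$ is $2(\ell+4)(q-3)\gamma_3>0$. After a small change of $a_2$, therefore, $K(\cdot,a_2,\dots,a_d)$ is a nonconstant affine function. The quadratic polynomial $Q(\cdot,a_2,\dots,a_d)$ has positive leading coefficient and takes a negative value, so it has two simple roots. At one of them $K\ne0$. We thus obtain $a$ with $Q(a)=0$, $\nabla Q(a)\neq0$ and $K(a)\ne0$.

Near $a$, the set $\{Q=0\}$ is a smooth hypersurface on which $K\ne0$. Suppose that $\E_{\tilde a}''(1)=0$ for all $\tilde a$ near $a$ on this hypersurface. Then the generator of the flow $\tilde a\mapsto\tilde a(\tau)$ is tangent to it, so $Q(a(\tau))=0$ for $\tau$ near $1$, and $\E_a$ is constant. But if $i$ is the largest index with $a_i\ne0$, then the coefficient of $\tau^{2i}$ in $\E_a$ is positive. Hence some nearby point has all three properties.
\end{proof}

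\section{Noncompactness}\label{noncompact}

Fix an admissible triple $(n,\ell,d)$, a vector $a$ as in Proposition \ref{critical}, and $\kappa$ as in Lemma \ref{Green}. The main step is the following result.

\begin{prop}\label{gluing}
There exist $\delta,\theta,s_0,C>0$ with the following property. Suppose that $1/s\in\mathbb N$, $s\le s_0$, and that $\lambda>0$ satisfies
\begin{equation}\label{scales}
\lambda^{q-2d}\le s^q,\qquad\lambda^q\le\theta s^k .
\end{equation}
Put $\eta=\delta^{-2}(\lambda/s)^q$. Suppose that $\|\bar g-\bar g_0\|_{C^2}\le\kappa$, and that
\[
\bar g(x')=\exp\Big(\eta H\Big(\frac{x'-o}\lambda\Big)\Big)\qquad\text{on a ball }B_s(o)\subset B_1 .
\]
Then \eqref{Yamabe} has a positive solution $u$ on $M$, invariant under translation by $s\Z^k$, such that:
\begin{enumerate}
\item[(a)] $u\le C\lambda^{-q}$ on $M$;
\item[(b)] $u\ge C^{-1}\lambda^{-q}$ on $s^{-k}$ disjoint balls of radius $\lambda$ centered on $\{o\}\times\T^k$;
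\item[(c)] $u(x)\le C\dist(x',o)^{2-\ell}$ whenever $\dist(x',o)\ge s$.
\end{enumerate}
\end{prop}

\subsection{The equivariant reduction}

We work on $M_s$ with the metric $\lambda^{-2}g$, and we rescale distances accordingly. Let $L$ be its conformal Laplacian and $G=L^{-1}$. The torus now has side
\[
S=s/\lambda,\qquad\text{and}\qquad S^{-q}=\delta^2\eta .
\]
In the coordinates $y=(x'-o,x'')/\lambda$, the metric on $\{|y|<S/2\}$ is $\exp(\eta H)$, and its volume element is $dy$.

The constants $\delta\in(0,\frac12]$ and $\theta\in(0,1]$ will be chosen below. The number $s$ is always small in terms of $\delta$. The symbol $o(1)$ refers to $s\to0$ with $\delta$ fixed, uniformly in all other data. The constants in $\lesssim$ and $O(\cdot)$ are independent of $\delta,\theta,s,\lambda,o,\bar g$ and $z$. The first condition in \eqref{scales} gives $S\ge s^{-2d/(q-2d)}$, so
\begin{equation}\label{small}
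S^{-2}|\log s|=o(1),\qquad\eta S^{2d}=\delta^{-2}S^{2d-q}=o(1).
\end{equation}

Let $r=1+\dist(\cdot,(o,0))$, so that $1\le r\lesssim S/s$. Define
\[
\omega=\begin{cases}r^{-q}&\text{if }r\le S,\\ S^{-q}(r/S)^{2-\ell}&\text{if }r\ge S,\end{cases}
\qquad\qquad\|\phi\|=\sup_{M_s}\frac{|\phi|}\omega .
\]
Let $X$ be the space of continuous functions on $M_s$ that are even in $x''$, with this norm. Since $x''\mapsto-x''$ is an isometry, $G$ is a compact operator from $X$ to itself.

\begin{lemma}\label{potential}
We have
\[
\big\|G(r^{-q-2}\one_{\{r\le S\}})\big\|\lesssim1,\qquad S^{-2}\|G(\omega^\sigma)\|\lesssim\theta^{2/q}+o(1).
\]
\end{lemma}

\begin{proof}
Put $V(t)=\min\{t^n,S^kt^\ell\}$ and $\Lambda(t)=t^2/V(t)$. Balls of radius $t$ have volume $\lesssim V(t)$. By Lemma \ref{Green}, the kernel of $G$ is $\lesssim\Lambda(\dist)$. Note that $\omega=S^q\Lambda(r)$ for $r\ge S$.

Let $f\ge0$ be nonincreasing on $(0,\infty)$. At a point $x$ with $r(x)=r$ we have
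\begin{equation}\label{dyadic}
G(f\circ r)(x)\lesssim r^2f(r/2)+\sum_t\Lambda(\max\{r,t\})f(t)V(t),
\end{equation}
where $t$ runs over the powers of $2$ with $1\le t\lesssim S/s$. Indeed, the points $w$ with $\dist(x,w)\le r/2$ satisfy $r(w)\ge r/2$, and give the first term. All other points satisfy $\dist(x,w)\ge\frac13\max\{r,r(w)\}$, and we sum over the shells $t\le r(w)<2t$.

First take $f(t)=t^{-q-2}\one_{\{t\le S\}}$. The first term in \eqref{dyadic} is $\lesssim\omega$. For $r\le S$ the sum is at most
\[
r^{2-n}\sum_{t\le r}t^q+\sum_{t>r}t^{-q}\lesssim r^{-q}.
\]
For $r\ge S$ it is $\lesssim\Lambda(r)S^q=\omega$. This proves the first estimate.

On $\{r\le S\}$ we have $\omega^\sigma=r^{-q-2}$. For the second estimate it therefore remains to consider
\[
f(t)=S^{-q-2}\max\{1,t/S\}^{-(\ell-2)\sigma}.
\]
If $r\le S$, the right side of \eqref{dyadic} is $\lesssim S^{-q}+\sum_tt^2f(t)\lesssim S^{-q}\le\omega$, because $(\ell-2)\sigma>2$. Suppose that $r\ge S$, and put
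\[
\beta=\ell-(\ell-2)\sigma=\frac{2k}q-2 .
\]
The first term in \eqref{dyadic} is $\lesssim(r/S)^\beta\omega\lesssim(1+s^{-\beta})\omega$. Moreover, $f(t)V(t)$ equals $S^q(t/S)^n$ for $t\le S$, and $S^q(t/S)^\beta$ for $t\ge S$. So the sum is $\lesssim(|\log s|+s^{-\beta})\omega$. We conclude by \eqref{small} and
\[
S^{-2}s^{-\beta}=(\lambda^qs^{-k})^{2/q}\le\theta^{2/q}.\qedhere
\]
\end{proof}

Fix a smooth radial function $\chi_0:\R^n\to[0,1]$, equal to $1$ for $|y|\le\frac14$ and to $0$ for $|y|\ge\frac13$, and let $\chi=\chi_0(\cdot/S)$. For $|z-z_0|\le\delta$, define the following elements of $X$:
\[
W=\chi U_z,\qquad Y_\alpha=\chi_0\,\de_\alpha U_z,\qquad E=LW-W^\sigma .
\]
We have $|\de_\alpha W|\lesssim W\lesssim r^{2-n}$. The matrix $\big(\int Y_\alpha\,\de_\beta U_z\big)_{\alpha,\beta}$ is positive definite, since the functions $\de_\alpha U_z$ are real analytic and linearly independent.

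\begin{lemma}\label{error}
The function $E$ is supported in $\{r\le S\}$, and
\begin{gather}
|E|\lesssim S^{-q}r^{-q-2},\qquad|\de_\alpha E|\lesssim\eta r^{2d-n}+S^{-n}\one_{\{r\ge S/4\}},\label{Ebound}\\
\int E\,\de_\alpha W=\eta^2\big(\de_\alpha F(z)+O(\delta^4)+o(1)\big).\label{Eproj}
\end{gather}
\end{lemma}

\begin{proof}
On the support of $\chi$ we have $\eta r^{2d}=o(1)$ by \eqref{small}. The metric there has determinant one and inverse $\exp(-\eta H)$. Using $\dive H=0$ and \eqref{scalar}, we get
\begin{equation}\label{expansion}
LU_z-U_z^\sigma=\eta\langle H,\nabla^2U_z\rangle+\eta^2\mathcal BU_z+O(\eta^3r^{6d-n}),
\end{equation}
where $\mathcal Bv=-\frac12\dive(H^2\nabla v)-c_nPv$. Also
\[
E=\chi(L+\Delta)U_z+E_1,
\]
where $(L+\Delta)U_z$ is the left side of \eqref{expansion}, $E_1$ is supported in $\{S/4\le|y|\le S/3\}$, and $|E_1|+|\de_\alpha E_1|\lesssim S^{-n}$. Since $|(L+\Delta)\de_\alpha U_z|\lesssim\eta r^{2d-n}$, the bound for $\de_\alpha E$ follows.

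Write $U_z=v(|y-\xi|^2)$. As $\tr H=0$ and $H(y)y=0$,
\[
\langle H,\nabla^2U_z\rangle=4v''H(\xi,\xi)=O(\delta^2r^{2d-n-2}).
\]
The other terms in \eqref{expansion} are $O(\eta^2r^{4d-n})=o(1)\eta r^{2d-n}$. Since $\delta^2\eta=S^{-q}$, $2d-n\le-q-2$ and $S^{-n}=S^{-q}S^{-q-2}$, we obtain the bound for $E$.

To prove \eqref{Eproj}, observe that $(v')^2$ is a constant multiple of $(v^2)''$. Hence $H(\nabla U_z,\nabla U_z)$ is a constant multiple of $\langle H,\nabla^2(U_z^2)\rangle$, whose integral over $\R^n$ vanishes because $\dive H=0$. It follows that
\[
\int_{\R^n}\langle H,\nabla^2U_z\rangle\,\de_\alpha U_z=-\frac12\de_\alpha\int_{\R^n}H(\nabla U_z,\nabla U_z)=0 .
\]
By \eqref{F} we also have $\int_{\R^n}(\mathcal BU_z)\de_\alpha U_z=\de_\alpha F$. Inserting the factor $\chi^2$ changes these two integrals by $O(S^{2d-2q})$ and $o(1)$ respectively, and $\eta S^{2d-2q}=o(\eta^2)$ by \eqref{small}. The remainder in \eqref{expansion} contributes
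\[
O\Big(\eta^3S^{2d}\int_{\R^n}(1+|y|)^{4d+2-2n}\Big)=o(\eta^2).
\]
Finally, $E_1$ contributes $O(S^{2-n})=O(\delta^4\eta^2)$.
\end{proof}

\begin{lemma}\label{linear}
For every $\psi\in X$ there is a unique pair $(\phi,\mu)\in X\times\R^{\ell+1}$ such that
\begin{equation}\label{lin}
\phi-G\Big(\sigma W^{\sigma-1}\phi+\sum_\alpha\mu_\alpha Y_\alpha\Big)=\psi,\qquad\int\phi Y_\alpha=0\quad(0\le\alpha\le\ell).
\end{equation}
It satisfies $\|\phi\|+|\mu|\lesssim\|\psi\|$, and the solution operator is continuous in $z$.
\end{lemma}

\begin{proof}
We first show that the estimate holds, with a fixed constant, whenever $S^{-1}$ and $\eta$ are small enough and $|z-z_0|\le\frac12$. Otherwise there is a sequence of solutions of \eqref{lin} along which
\[
S\to\infty,\qquad\eta\to0,\qquad\|\phi\|+|\mu|=1,\qquad\|\psi\|\to0 .
\]
The metrics converge locally smoothly to the Euclidean one. We apply interior elliptic estimates to $\phi-\psi$ and pass to a subsequence. Then $z$ and $\mu$ converge, and $\phi$ converges locally uniformly to a function $v$ on $\R^n$. With the limiting values of $z$ and $\mu$,
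\[
-\Delta v=\sigma U_z^{\sigma-1}v+\sum_\alpha\mu_\alpha Y_\alpha,\qquad|v|\le(1+|y|)^{-q},\qquad\int vY_\alpha=0 .
\]
The right side of this equation is $O((1+|y|)^{-q-4})$, so it lies in $L^{\frac{2n}{n+2}}$. By Liouville's theorem $v$ is its Newtonian potential, and thus $v\in D^{1,2}(\R^n)$. Testing with $\de_\beta U_z$ gives $\mu=0$. Since $v$ is even in $y''$, Theorem \ref{nondeg} and the orthogonality conditions give $v=0$.

Along the sequence we have $W^{\sigma-1}\lesssim r^{-4}\one_{\{r\le S\}}$, $|\phi|\le\omega$, and $\phi\to0$ locally uniformly. Therefore
\[
\Big|\sigma W^{\sigma-1}\phi+\sum_\alpha\mu_\alpha Y_\alpha\Big|\le o(1)\,r^{-q-2}\one_{\{r\le S\}} .
\]
The first estimate of Lemma \ref{potential} and \eqref{lin} now give $\|\phi\|\to0$, a contradiction.

The left sides of \eqref{lin} define an operator on $X\times\R^{\ell+1}$ which is a compact perturbation of the identity and depends continuously on $z$. It is injective by the estimate, so it is invertible.
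\end{proof}

\begin{lemma}\label{fixedpoint}
There exist $\theta,A>0$, independent of $\delta$, such that for small $s$ the following holds. For $|z-z_0|\le\delta$ there are $\phi_z\in X$ and $\mu(z)\in\R^{\ell+1}$, continuous in $z$, with $\|\phi_z\|\le AS^{-q}$ and
\begin{equation}\label{projected}
L(W+\phi_z)=(W+\phi_z)_+^\sigma+\sum_\alpha\mu_\alpha(z)Y_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Let $T_z\psi$ be the function $\phi$ of Lemma \ref{linear}, and put
\[
N(\phi)=(W+\phi)_+^\sigma-W^\sigma-\sigma W^{\sigma-1}\phi .
\]
Any fixed point of $\phi\mapsto T_zG(N(\phi)-E)$ solves \eqref{projected}. By Lemmas \ref{potential}, \ref{error} and \ref{linear}, there is a constant $A$, independent of $\delta$ and $\theta$, such that $\|T_zGE\|\le\frac12AS^{-q}$.

Since $1<\sigma\le2$,
\[
|N(\phi_1)-N(\phi_2)|\lesssim(|\phi_1|+|\phi_2|)^{\sigma-1}|\phi_1-\phi_2| .
\]
As $q(\sigma-1)=2$, the Lipschitz constant of our map on the ball $\{\|\phi\|\le AS^{-q}\}$ is
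\[
\lesssim A^{\sigma-1}S^{-2}\|G(\omega^\sigma)\|\lesssim A^{\sigma-1}\big(\theta^{2/q}+o(1)\big).
\]
We fix $\theta$ so that this constant is at most $\frac12$ for small $s$. The map is then a contraction of the ball into itself, and its fixed point is continuous in $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gluing}]
We test \eqref{projected} with $\de_\alpha W$. Since $(L-\sigma W^{\sigma-1})\de_\alpha W=\de_\alpha E$,
\begin{equation}\label{tested}
\sum_\beta\mu_\beta(z)\int Y_\beta\,\de_\alpha U_z=\int E\,\de_\alpha W+\int\phi_z\,\de_\alpha E-\int N(\phi_z)\,\de_\alpha W .
\end{equation}
By \eqref{Ebound} and $2d<q$,
\[
\int|\phi_z\,\de_\alpha E|\lesssim S^{-q}\Big(\eta\int_{\R^n}(1+|y|)^{2d-q-n}+S^{-q}\Big)\lesssim\delta^2\eta^2 .
\]
We also have $W|N(\phi)|\lesssim W^{\sigma-1}\phi^2$. This follows from Taylor's formula where $|\phi|\le W/2$, and from $|N(\phi)|\lesssim|\phi|^\sigma$ elsewhere. Hence
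\[
\int|N(\phi_z)\,\de_\alpha W|\lesssim S^{-2q}\int_{\R^n}(1+|y|)^{-n-2}\lesssim\delta^4\eta^2 .
\]

Write the left side of \eqref{tested} as $\eta^2\Phi_\alpha(z)$. The map $\Phi$ is continuous. By \eqref{Eproj} and the last two estimates,
\[
\Phi(z)=\nabla F(z)+O(\delta^2)+o(1)=\nabla^2F(z_0)(z-z_0)+O(\delta^2)+o(1).
\]
The matrix $\nabla^2F(z_0)$ is invertible by Proposition \ref{critical}. We fix first $\delta$ and then $s_0$ so small that
\[
z\longmapsto z-\nabla^2F(z_0)^{-1}\Phi(z)
\]
maps the ball $\{|z-z_0|\le\delta\}$ into itself. Brouwer's theorem gives a point $z$ with $\Phi(z)=0$, and so $\mu(z)=0$.

For this $z$, the function $\hat u=W+\phi_z$ satisfies $\hat u=G(\hat u_+^\sigma)$. Since $|\phi_z|\le AS^{-q}=o(1)$, we have $\hat u\lesssim1$ everywhere, and $\hat u\gtrsim1$ on $\{|y|\le1\}$. Thus $\hat u$ is positive, and it is smooth by elliptic regularity.

The function $\lambda^{-q}\hat u$ solves \eqref{Yamabe} on $(M_s,g)$. Its lift $u$ to $M$ satisfies (a) and (b). If the unscaled distance $\rho=\dist(x',o)$ is at least $s$, then $W(x)=0$ and $r/S\ge\rho/s$. Therefore
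\[
u(x)\le A\lambda^{-q}S^{-2q}(\rho/s)^{2-\ell}=A\lambda^qs^{-k}\rho^{2-\ell}\le A\theta\rho^{2-\ell},
\]
which is (c).
\end{proof}

\subsection{Proofs of the main results}

We now place infinitely many perturbations in one metric.

\begin{prop}\label{metric}
Let $\lambda(s)>0$ be defined for small $s$, and suppose that
\begin{equation}\label{choice}
\lambda(s)^q\le\theta s^k,\qquad\lim_{s\to0}s^{-q}\lambda(s)^{q-2d}=0 .
\end{equation}
Then there exist a smooth metric $g=\bar g+|dx''|^2$ on $M$ with positive Yamabe constant, numbers $s_j\to0$, points $o_j\to0$ in $B_1$, and solutions $u_j\in\M_g$ which satisfy the conclusions of Proposition \ref{gluing} with $s=s_j$, $\lambda=\lambda_j:=\lambda(s_j)$ and $o=o_j$. In particular, for each $p\ge1$ there is $c>0$ such that
\begin{equation}\label{lower}
\int_Mu_j^p\ge c\,s_j^{-k}\lambda_j^{n-qp}\qquad\text{for all }j.
\end{equation}
\end{prop}

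\begin{proof}
Choose disjoint balls $B_{2\rho_j}(o_j)\subset B_{1/2}$ with $o_j\to0$. Let $\zeta_j$ be a smooth function supported in $B_{2\rho_j}(o_j)$ and equal to $1$ on $B_{\rho_j}(o_j)$. For $\lambda=\lambda(s)$ and $\eta=\delta^{-2}(\lambda/s)^q$ we have
\[
\eta H(x'/\lambda)=\delta^{-2}s^{-q}\lambda^{q-2d}\sum_{i=1}^da_i\lambda^{2(d-i)}|x'|^{2i-2}H_0(x').
\]
This is a polynomial of degree at most $2d$, and by \eqref{choice} its coefficients tend to zero as $s\to0$. Given $\kappa'>0$, we can therefore choose $s_j\le\min\{s_0,\rho_j\}$ with $1/s_j\in\mathbb N$ so that
\[
h_j(x')=\zeta_j(x')\,\eta_jH\Big(\frac{x'-o_j}{\lambda_j}\Big)\qquad\text{satisfies}\qquad\|h_j\|_{C^{j+2}}\le2^{-j}\kappa' .
\]
The series $\sum_jh_j$ converges in $C^\infty$. Put $\bar g=\exp(\sum_jh_j)$ on $B_1$, and $\bar g=\bar g_0$ elsewhere. For small $\kappa'$ we have $\|\bar g-\bar g_0\|_{C^2}\le\kappa$. Then $L_g$ is positive definite, and Proposition \ref{gluing} applies on every ball $B_{s_j}(o_j)$. Finally, (b) gives \eqref{lower}.
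\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ell=12$, $d=4$ and $k=n-12$, as allowed by Lemma \ref{admissible}. Define $\lambda(s)$ by $\lambda(s)^q=\theta s^k$. The limit condition in \eqref{choice} holds if $k(q-8)>q^2$, that is, if
\[
2(n-12)(n-18)-(n-2)^2=n^2-56n+428>0 .
\]
This polynomial equals $5$ at $n=47$ and is increasing for $n\ge47$. So Proposition \ref{metric} applies.

By (a) and (b), $\max u_j$ is comparable to $\lambda_j^{-q}$, which tends to infinity. Since $n-q=q\sigma$, inequality \eqref{lower} becomes
\[
\int_Mu_j^p\ge c\,\theta\lambda_j^{-q(p-\sigma)} .
\]
This is the lower bound in \eqref{growth}, and the upper bound follows from \eqref{trivial}. Thus $\M_g$ is unbounded in $L^p$ for every $p>\sigma$. Together with \eqref{trivial}, this gives $p^*(n)=\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Let $u_j$ be the sequence just constructed, and let $\Sigma=\{0\}\times\T^k$. By (c) and elliptic estimates, a subsequence converges locally uniformly on $M\setminus\Sigma$ to a function $u$. By \eqref{trivial} it also converges in $L^1(M)$, and we may assume that the measures $u_j^\sigma\,dV_g$ converge weakly. Their limit has the form $u^\sigma dV_g+\nu$, where $\nu\ge0$ is supported on $\Sigma$. Passing to the limit in \eqref{Yamabe} gives $L_gu=u^\sigma+\nu$.

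Every neighborhood of $\Sigma$ eventually contains the balls in (b). The integral of $u_j^\sigma$ over these balls is at least $c\,s_j^{-k}\lambda_j^q=c\,\theta$, so $\nu\ne0$. Finally, $u_j$ is invariant under $s_j\Z^k$, and these lattices become dense. Hence $\nu$ is invariant under all translations of $\T^k$, and it is a multiple of the volume measure of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take $\ell=24$, $d=5$ and $k=n-24$, and define $\lambda(s)$ by
\[
\lambda(s)^{q-10}=\frac{s^q}{|\log s|}.
\]
Then $\lambda(s)=o(s)$. Since $n\le46$ we have $k\le q$, so \eqref{choice} holds for small $s$. By \eqref{lower},
\[
\int_Mu_j^p\ge\lambda_j^{\,n-qp-k(q-10)/q+o(1)} .
\]
The right side tends to infinity whenever
\[
p>\frac nq-\frac{k(q-10)}{q^2}=\frac{2n}{n-2}-\frac{2(n-22)(n-24)}{(n-2)^2}.\qedhere
\]
\end{proof}

\appendix
\section{}

\begin{lemma}\label{numbers}
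The triples $(47,12,4)$ and $(25,24,5)$ are admissible.
\end{lemma}

\begin{proof}
Put
\[
e_m=m\sum_{i+j=m}(\ell+2ij)a_ia_j,\qquad r_m=\frac{\gamma_{m+1}}{\gamma_m}=\frac{\ell+2m-2}{n-4-2m}.
\]
By \eqref{poly} we have $\E_a'(1)=\gamma_2x_2$, where
\[
x_{2d}=e_{2d},\qquad x_m=e_m+r_mx_{m+1}\quad(2\le m<2d).
\]
It suffices to find $a$ with $x_2<0$. In the tables below, $e_m$ and $r_m$ are exact, and the last column shows the rational number $x_m$ rounded to the digits displayed.

For $(47,12,4)$ take $a=(-15,\,54,\,-60,\,20)$. Then
\[
\begin{array}{c|r|c|r}
m&e_m&r_m&x_m\\\hline
8&140\,800&&140\,800.00\\
7&-604\,800&24/29&-488\,275.86\\
6&1\,010\,880&22/31&664\,361.65\\
5&-837\,600&20/33&-434\,956.58\\
4&362\,880&18/35&139\,188.05\\
3&-77\,760&16/37&-17\,570.57\\
2&6\,300&14/39&-7.39
\end{array}
\]
The exact value of the last entry is $x_2=-35131620/4756609$.

For $(25,24,5)$ take $a=(40000,\,-30000,\,6200,\,-340,\,1)$. Then
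\[
\begin{array}{c|r|c|r}
m&e_m&r_m&x_m\\\hline
10&740&&740\\
9&-391\,680&40/3&-381\,813\\
8&57\,145\,600&38/5&54\,243\,819\\
7&-1\,435\,056\,000&36/7&-1\,156\,087\,790\\
6&14\,599\,200\,000&34/9&10\,231\,757\,239\\
5&-71\,312\,000\,000&32/11&-41\,546\,888\,032\\
4&174\,720\,000\,000&30/13&78\,842\,566\,079\\
3&-201\,600\,000\,000&28/15&-54\,427\,209\,986\\
2&83\,200\,000\,000&26/17&-41\,615\,272
\end{array}
\]
In both cases $x_2<0$.
\end{proof}

\end{document}
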